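\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Distinct degrees in induced subgraphs of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(G)$ be the maximum number of distinct degrees in an induced subgraph of a graph $G$. For the random graph $G(n,p)$, this parameter is known up to a constant factor by work of Bukh and Sudakov, of Conlon, Morris, Samotij and Saxton, and of Long and Ploscaru. Here, we determine it asymptotically at every density. If $n^{-1/2}\ll p\le 1/2$, then with high probability $f(G(n,p))\sim(6p(1-p)n^2/\pi)^{1/3}$. For sparser graphs, we show that there is a phase transition: the trivial bound given by the maximum degree is asymptotically attained when $p\le n^{-1/2}$, but not when $p=cn^{-1/2}$ for any fixed $c>1$.
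\end{abstract}

\maketitle

\section{Introduction}
For a graph $G$, write $f(G)$ for the maximum number of distinct degrees that occur in a single induced subgraph of $G$. How large is $f(G)$ for a typical graph? This question goes back to Erd\H{o}s, Faudree and S\'os~\cite{Erdos}, who observed that the random graph $G(n,1/2)$ satisfies $f=\Omega(n^{1/2})$ with high probability, and conjectured that the same is true of every \emph{Ramsey graph}, that is, of every $n$-vertex graph whose cliques and independent sets have size $O(\log n)$. Bukh and Sudakov~\cite{BS} proved their conjecture, and Jenssen, Keevash, Long and Yepremyan~\cite{JKLY} later raised the exponent from $1/2$ to $2/3$. Graphs with larger cliques or independent sets were treated by Narayanan and Tomon~\cite{NT} and by Long and Ploscaru~\cite{LP1,LP2}.

Random graphs are the benchmark for these results, and for them the order of magnitude of $f$ is known. Bukh and Sudakov~\cite{BS} showed that $f(G(n,1/2))=O(n^{2/3})$ with high probability, and Conlon, Morris, Samotij and Saxton~\cite{CMSS} found a matching lower bound. Long and Ploscaru~\cite{LP1} extended both bounds to all densities: with high probability, $f(G(n,p))$ has order $(pn^2)^{1/3}$ if $n^{-1/2}\le p\le 1/2$, and has the order of the maximum degree if $p\le n^{-1/2}$. Since $f$ is invariant under complementation, there is no need to consider $p>1/2$.

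These results leave the asymptotic value of $f(G(n,p))$ open, even for $p=1/2$. One obstacle is the way in which lower bounds on $f$ are usually proved. The arguments in~\cite{BS,NT,JKLY} choose an induced subgraph at random, bound the number of pairs of vertices of equal degree by an anticoncentration inequality, and then apply Tur\'an's theorem. This gives away a constant factor. To find the right constant, we have to make almost all of the relevant degrees land on prescribed consecutive integers. We do so, and obtain the following.

\begin{theorem}\label{thm:dense}
If $p\le 1/2$ and $p\sqrt n\to\infty$, then with high probability,
\[f(G(n,p))=(1+o(1))\left(\frac{6p(1-p)n^2}{\pi}\right)^{1/3}.\]
\end{theorem}

In particular, almost every graph $G$ on $n$ vertices has $f(G)\sim(3/2\pi)^{1/3}n^{2/3}$, where $(3/2\pi)^{1/3}\approx0.78$.

Our second result covers all the remaining densities. Every graph $G$ satisfies $f(G)\le\Delta(G)+1$, where $\Delta(G)$ is the maximum degree, and we locate the exact point at which this bound stops being asymptotically correct.

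\begin{theorem}\label{thm:sparse}
There is a function $\kappa\colon(0,\infty)\to(0,\infty)$ such that the following statements hold for $G=G(n,p)$.
\begin{enumerate}
\item\label{part:critical} If $p\sqrt n\to c\in(0,\infty)$, then $f(G)=(\kappa(c)+o(1))\sqrt n$ with high probability. We have $\kappa(c)=c$ for $c\le1$ and $\kappa(c)<c$ for $c>1$, and $c-\kappa(c)=\Theta((c-1)^2)$ as $c\downarrow1$.
\item\label{part:sub} If $p\le n^{-1/2}$, then $(1-o(1))\Delta(G)\le f(G)\le\Delta(G)+1$ with high probability.
\end{enumerate}
\end{theorem}

The function $\kappa$ is given by a variational problem for the Poisson process; see~\eqref{eq:s} and~\eqref{eq:kappa} below. We do not know a closed formula for $\kappa(c)$ when $c>1$.

The rest of the paper is arranged in four sections. Section~\ref{sec:prelim} contains our notation and tools. In Section~\ref{sec:dense}, we prove matching criteria for upper and lower bounds on $f(G(n,p))$, and deduce Theorem~\ref{thm:dense}. We apply the same criteria at the phase transition in Section~\ref{sec:sparse}, where we prove Theorem~\ref{thm:sparse}. Two open problems are stated in Section~\ref{sec:conc}.

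All logarithms are natural, and we ignore rounding where it has no effect on the argument.

\section{Preliminaries}\label{sec:prelim}
Here we define a norm that governs our problem, prove two facts about it, and list the probabilistic estimates that we use.

\subsection{Notation}
We assume throughout that $0<p\le1/2$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. We write $x_+=\max\{x,0\}$, and $\one$ for the all-ones vector.

A vector $y\in\R^k$ is \emph{balanced} if its coordinates sum to zero. The \emph{staircase} is the balanced vector $\tau\in\R^k$ with $\tau_i=i-(k+1)/2$. Let $\xi\in\{0,1\}^k$ have independent coordinates, each of mean $p$. For $y\in\R^k$, and with $y\ne0$ in the second formula, we set
\[N(y)=\E|\ip{y}{\xi}|\qquad\text{and}\qquad\rho(y)=\frac{2\ip{y}{\tau}}{nN(y)}.\]
Note that $N$ is a norm which is invariant under permutations of the coordinates. If $y$ is balanced, then $\ip y\xi$ has mean zero, so
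\begin{equation}\label{eq:positive}
\E[\ip y\xi_+]=N(y)/2.
\end{equation}

Let $\Psi_L$ be the space of real functions on $[0,1)$ which have integral zero and are constant on each interval $[(j-1)/L,j/L)$. Let $\Psi$ be the set of non-zero functions that lie in some $\Psi_L$. If $\psi\in\Psi_L$ and $L$ divides $k$, then we define a balanced vector $y^\psi\in\R^k$ by $y^\psi_i=\psi((i-1/2)/k)$. Observe that
\begin{equation}\label{eq:moment}
\ip{y^\psi}{\tau}=k^2\mu(\psi),\qquad\text{where}\qquad\mu(\psi)=\int_0^1(t-1/2)\psi(t)\,dt.
\end{equation}

Finally, suppose that an ordered set $W=\{w_1,\dots,w_k\}$ of vertices of a graph $G$ has been specified. For a vertex $v$, we let $a(v)\in\{0,1\}^k$ record which of $w_1,\dots,w_k$ are adjacent to $v$, and for a set $U$ of vertices, we put $d(U)=\sum_{v\in U}a(v)$. Thus, if $W\subset U$, then $d(U)_i$ is the degree of $w_i$ in the induced subgraph $G[U]$.

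\subsection{Geometric estimates}
We start by comparing $N$ with the $\ell_1$-norm.

\begin{proposition}\label{prop:norm}
For every $y\in\R^k$, we have
\[N(y)\ge\frac{p\|y\|_1}{4\sqrt{1+2kp}}.\]
\end{proposition}
\begin{proof}
Let $\xi'$ be an independent copy of $\xi$, and let $S=\{i:\xi_i\ne\xi'_i\}$. Each index lies in $S$ independently with probability $2p(1-p)\in[p,2p]$, and given $S$, the differences $\xi_i-\xi_i'$ with $i\in S$ are independent uniform signs. Khintchine's inequality (see~\cite{Szarek}) gives $\E|\sum\pm x_i|\ge\|x\|_2/2$ for such signs. Together with the Cauchy--Schwarz inequality, this yields
\[2N(y)\ge\E|\ip y{\xi-\xi'}|\ge\frac12\E\Big[\Big(\sum_{i\in S}y_i^2\Big)^{1/2}\Big]\ge\frac12\E\Big[\sum_{i\in S}\frac{|y_i|}{\sqrt{|S|}}\Big].\]
Conditional on $i\in S$, the mean of $|S|$ is at most $1+2kp$, so the result follows from Jensen's inequality.
\end{proof}

The next fact tells us which patterns of expected degrees can be produced by accepting or rejecting each of $m$ vertices according to its neighbourhood in $W$.

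\begin{proposition}\label{prop:rule}
Let $m>0$ and $z\in\R^k$, and suppose that $2\ip yz\le mN(y)$ for every balanced $y$. Then there are a function $h\colon\{0,1\}^k\to[0,1]$ and a real number $t$ such that
\[m\E[h(\xi)\xi]=z+t\one.\]
\end{proposition}
\begin{proof}
The set $C$ of all vectors of the form $m\E[h(\xi)\xi]-t\one$ is the sum of a compact convex set and a line, so it is closed and convex. If $z\notin C$, then there is a $y$ with $\ip yz>\sup_{x\in C}\ip yx$. As this supremum is finite, $y$ is balanced. Taking $h$ to be the indicator of $\ip y\xi>0$, we see from~\eqref{eq:positive} that the supremum is at least $mN(y)/2$, which is a contradiction.
\end{proof}

\subsection{Probabilistic inequalities}
We use two standard concentration inequalities. The first takes account of the variance, and we include its short proof.

\begin{proposition}\label{prop:bernstein}
Let $F$ be a function of at most $m$ independent Bernoulli variables, each of mean at most $q$, and suppose that changing one variable changes $F$ by at most $2$. For all $t\ge0$, we have
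\[\Prob(|F-\E F|\ge t)\le2\exp\left(-\min\left\{\frac{t^2}{16mq},\frac t4\right\}\right).\]
\end{proposition}
\begin{proof}
Reveal the variables in turn. When a variable $\zeta$ is revealed, the conditional mean of $F$ changes by $b(\zeta-\E\zeta)$, where $|b|\le2$ and $b$ depends only on the earlier variables. Since $e^x\le1+x+x^2$ for $|x|\le1$, we get $\E e^{\theta(F-\E F)}\le e^{4\theta^2mq}$ whenever $|\theta|\le1/2$. Now apply Markov's inequality with $|\theta|=\min\{t/(8mq),1/2\}$.
\end{proof}

The second is the bounded differences inequality~\cite{McDiarmid}.

\begin{proposition}\label{prop:mcdiarmid}
Let $F$ be a function of at most $m$ independent random variables, and suppose that changing one variable changes $F$ by at most $1$. For all $t\ge0$, we have
\[\Prob(|F-\E F|\ge t)\le2\exp(-2t^2/m).\]
\end{proposition}

Lastly, we need the local form of the de Moivre--Laplace theorem; see~\cite[Chapter~1]{Bollobas}. We write $\varphi$ for the standard normal density.

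\begin{proposition}\label{prop:local}
Let $X$ be a binomial random variable with variance $\sigma^2$. As $\sigma\to\infty$, we have
\[\sup_{b\in\mathbb Z}\left|\sigma\Prob(X=b)-\varphi\left(\frac{b-\E X}{\sigma}\right)\right|\to0.\]
\end{proposition}

\section{Dense random graphs}\label{sec:dense}
Our aim in this section is to prove Theorem~\ref{thm:dense}, and we first outline the argument. If $k$ vertices have distinct degrees in $G[U]$, then their degree vector $d(U)$ is at least as spread out as the staircase $\tau$. On the other hand, no choice of $U$ can push $\ip y{d(U)}$ much beyond $nN(y)/2$ when $y$ is balanced. Thus, a direction $y$ with $\rho(y)>1$ is an obstruction to finding $k$ distinct degrees. We show that there are no other obstructions. If $\rho(y)<1$ in all directions, then duality gives a rule for selecting vertices under which the expected degrees form a staircase. We then remove the errors from almost all the degrees using two small reserves of vertices.

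The idea of first separating the expected degrees, with selection probabilities that depend on the neighbourhoods in $W$, is due to Jenssen, Keevash, Long and Yepremyan~\cite{JKLY}. In the last step, we combine a weak second moment bound with concentration, a device that we borrow from Frieze~\cite{Frieze}. Related second moment calculations appear in work on the discrepancy of random matrices; see~\cite{AN}.

We set things up so that they also apply in the next section. Say that $p=p(n)$ and $k=k(n)$ are \emph{admissible} if $p=\Omega(n^{-1/2})$, $k=\Theta((pn^2)^{1/3})$, and each fixed positive integer divides $k$ for all large $n$. The last condition can always be arranged by changing $k$ by a factor of $1+o(1)$. For admissible $p$ and $k$, we have
\begin{equation}\label{eq:sizes}
k=\Omega(n^{1/2}),\qquad k=O(n^{2/3}),\qquad kp=\Omega(1),\qquad k=\Omega(n^{1/6}\sqrt{np}).
\end{equation}
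Also, $\sqrt{p/k}=\Theta(k/n)$, so by Proposition~\ref{prop:norm} there is a constant $C$ such that
\begin{equation}\label{eq:l1}
k\|y\|_1\le CnN(y)\qquad\text{for all }y\in\R^k.
\end{equation}

We begin with the criterion for an upper bound.

\begin{lemma}\label{lem:upper}
Let $p$ and $k$ be admissible. If $\liminf_{n\to\infty}\rho(y^\psi)>1$ for some $\psi\in\Psi$, then $f(G(n,p))<k$ with high probability.
\end{lemma}
\begin{proof}
Sorting the steps of $\psi$ into increasing order preserves $N(y^\psi)$ and does not decrease $\mu(\psi)$. We may therefore assume that $\psi$ is non-decreasing and, after scaling, that $|\psi|\le1$. Let $y=y^\psi$. Our hypothesis implies that $\mu(\psi)>0$, and by~\eqref{eq:moment}, there is a constant $\gamma>0$ such that for large $n$,
\[\ip y\tau\ge nN(y)/2+\gamma k^2.\]

For an ordered set $W$ of $k$ vertices, define
\[F_W=\sum_{v\in W}\ip y{a(v)}+\sum_{v\notin W}\ip y{a(v)}_+.\]
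The first sum has mean $p(k-1)\sum_iy_i=0$, so $\E F_W\le nN(y)/2$ by~\eqref{eq:positive}. The variable $F_W$ depends on at most $kn$ potential edges, each of which affects it by at most $2$. By Proposition~\ref{prop:bernstein},
\[\Prob(F_W\ge\ip y\tau)\le2\exp\left(-\min\left\{\frac{\gamma^2k^3}{16np},\frac{\gamma k^2}4\right\}\right)=e^{-\Omega(n)}.\]
There are at most $n^k=e^{o(n)}$ choices for $W$, so with high probability $F_W<\ip y\tau$ for all of them.

Now suppose that some $G[U]$ has at least $k$ distinct degrees. Choose $W=\{w_1,\dots,w_k\}\subset U$ so that the degrees of $w_1,\dots,w_k$ in $G[U]$ are strictly increasing. The coordinates of $d(U)-\tau$ are then non-decreasing. As $y$ is non-decreasing and balanced, Chebyshev's sum inequality gives $\ip y{d(U)-\tau}\ge0$. Hence
\[F_W\ge\sum_{v\in U}\ip y{a(v)}=\ip y{d(U)}\ge\ip y\tau,\]
and the lemma follows.
\end{proof}

Most of the work goes into the converse.

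\begin{lemma}\label{lem:lower}
Let $p$ and $k$ be admissible, and fix $0<\eps<1/3$. If $\limsup_{n\to\infty}\rho(y^\psi)\le1-3\eps$ for every $\psi\in\Psi$, then $f(G(n,p))\ge(1-o(1))k$ with high probability.
\end{lemma}
\begin{proof}
We first pass from step functions to arbitrary directions.

\begin{claim}\label{claim:all}
If $n$ is large, then $2\ip y\tau\le(1-\eps)nN(y)$ for every balanced $y\in\R^k$.
\end{claim}
\begin{proof}
Fix an integer $L\ge2$ with $2C/L\le\eps$, where $C$ is as in~\eqref{eq:l1}. Consider the norms $\nu_n(\psi)=nN(y^\psi)/(2k^2)$ on $\Psi_L$. The Cauchy--Schwarz inequality gives $N(y^\psi)\le\sqrt{kp}\,\|\psi\|_\infty$, so $\nu_n(\psi)=O(\|\psi\|_\infty)$, while $\nu_n(\psi)\ge\|\psi\|_1/(2C)$ by~\eqref{eq:l1}. It follows that the functions $\psi\mapsto\rho(y^\psi)=\mu(\psi)/\nu_n(\psi)$ are Lipschitz on the unit sphere of $\Psi_L$, uniformly in $n$. This sphere is compact, so our hypothesis shows that if $n$ is large, then
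\begin{equation}\label{eq:steps}
2\ip{y^\psi}\tau\le(1-2\eps)nN(y^\psi)\qquad\text{for all }\psi\in\Psi_L.
\end{equation}

Divide the coordinates into $L$ intervals of equal length, and for $x\in\R^k$, let $\bar x$ be obtained by averaging $x$ over each interval. If $y$ is balanced, then $\bar y=y^\psi$ for some $\psi\in\Psi_L$. Moreover, $\bar y$ is an average of permutations of $y$, so $N(\bar y)\le N(y)$. Since $\ip y{\bar\tau}=\ip{\bar y}\tau$ and $\|\tau-\bar\tau\|_\infty\le k/L$, we deduce from~\eqref{eq:steps} and~\eqref{eq:l1} that
\[2\ip y\tau=2\ip{\bar y}\tau+2\ip y{\tau-\bar\tau}\le(1-2\eps)nN(y)+\frac{2k}L\|y\|_1\le(1-\eps)nN(y).\qedhere\]
\end{proof}

Let $r=\lfloor n^{0.9}\rfloor$ and $M=\lfloor n^{0.05}\rfloor$. Fix disjoint sets of vertices $W=\{w_1,\dots,w_k\}$, $V_1$, $V_2$ and $V_3$ with
\[|V_1|=\lceil(1-\eps)n\rceil,\qquad|V_2|=r,\qquad|V_3|=rM.\]
Our subgraph will be induced by $W\cup U_1\cup U_2\cup U_3$, where $U_j\subset V_j$. We choose $U_1$, $U_2$ and $U_3$ in this order, and we reveal the edges between $W$ and $V_j$ only when we come to choose $U_j$. The first two sets bring the degrees close to a staircase. Fix a constant $A\ge2$.

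\begin{claim}\label{claim:steer}
With probability at least $1-1/A-o(1)$, we can choose $U_1$ and $U_2$ so that
\[d(W\cup U_1\cup U_2)=\tau+t\one+e\]
for some $t\in\R$ and $e\in\R^k$, where $|e_i|\le A\sqrt{rp}$ for all but at most $k/A$ indices $i$.
\end{claim}
\begin{proof}
By Claim~\ref{claim:all}, we may apply Proposition~\ref{prop:rule} with $m=|V_1|$ and $z=\tau$; let $h_1$ be the resulting function. Place each $v\in V_1$ in $U_1$ with probability $h_1(a(v))$, independently. The $i$th coordinate of $d(W\cup U_1)$ is then a sum of at most $n$ independent Bernoulli variables, each of mean at most $p$. Its mean is $\tau_i+t_1$, where $t_1$ does not depend on $i$. By Proposition~\ref{prop:bernstein} and the union bound, the error $e'=d(W\cup U_1)-\tau-t_1\one$ satisfies
\[\|e'\|_\infty\le\sqrt{np}\,\log n\]
with high probability. Condition on any outcome so far for which this holds.

We use $V_2$ to replace $e'$ by a much smaller error. By~\eqref{eq:l1} and the last estimate in~\eqref{eq:sizes}, every $y\in\R^k$ satisfies
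\[2|\ip y{e'}|\le\frac{2Cn\sqrt{np}\,\log n}{k}N(y)=O(n^{5/6}\log n)\cdot N(y)\le rN(y)\]
when $n$ is large. Hence Proposition~\ref{prop:rule} applies with $m=r$ and $z=-e'$, and gives a function $h_2$. Place each $v\in V_2$ in $U_2$ with probability $h_2(a(v))$, independently. The conditional mean of $d(W\cup U_1\cup U_2)$ is $\tau+t\one$ for some $t$, and each coordinate has conditional variance at most $rp$. By Chebyshev's inequality, the expected number of indices with $|e_i|>A\sqrt{rp}$ is at most $k/A^2$. The claim now follows from Markov's inequality.
\end{proof}

Condition on an outcome as in Claim~\ref{claim:steer}, and let $I=\{i:|e_i|\le A\sqrt{rp}\}$. Choose a real number $u$ with $|u-rp|\le1$ such that $\tau_1+t+u$ is an integer, and set $b_i=u-e_i$. Since $\tau_i+t+u$ and $\tau_i+t+e_i$ are both integers, so is $b_i$. Furthermore,
\begin{equation}\label{eq:targets}
|b_i-rp|\le2A\sqrt{rp}\qquad\text{for all }i\in I.
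\end{equation}
Our last step is to hit almost all of these targets exactly.

\begin{claim}\label{claim:exact}
With probability $1-o(1)$, there is a set $U_3\subset V_3$ such that $d(U_3)_i=b_i$ for all but at most $k/A$ indices $i\in I$. The error term is uniform over all $I$ and all integers $b_i$ satisfying~\eqref{eq:targets}.
\end{claim}
\begin{proof}
Split $V_3$ into $r$ groups of size $M$, and call a set with one vertex from each group a \emph{transversal}. Let $Z$ be the number of transversals $X$ with $d(X)_i=b_i$ for every $i\in I$. We first show that $\Prob(Z>0)\ge e^{-o(k)}$.

Put $\sigma^2=rp(1-p)$ and $z_i=(b_i-rp)/\sigma$. Then $\sigma\to\infty$, and $|z_i|\le3A$ for $i\in I$. By Proposition~\ref{prop:local}, for any transversal $X$ and any $i\in I$, the probability that $d(X)_i=b_i$ is
\[\beta_i=(1+o(1))\varphi(z_i)/\sigma.\]
In particular, $\beta_i\ge1/n$ when $n$ is large. For two transversals $X$ and $X'$ with exactly $j$ common vertices, write
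\[Q_i(j)=\Prob(d(X)_i=d(X')_i=b_i)/\beta_i^2.\]
We always have $Q_i(j)\le1/\beta_i\le n$.

Suppose next that $j\le2r/M$, and let $S=d(X\cap X')_i$. Given $S$, the events $d(X)_i=b_i$ and $d(X')_i=b_i$ are independent, and each asks a variable with distribution $\Bin(r-j,p)$ to take the value $b_i-S$. As $j=o(r)$, Proposition~\ref{prop:local} shows that each has conditional probability
\[\frac1\sigma\left(\varphi\Big(z_i-\frac{S-jp}\sigma\Big)+o(1)\right),\]
uniformly in $i$, $j$ and $S$. The variable $(S-jp)/\sigma$ has mean zero and variance $j/r=o(1)$, and $\varphi^2$ is Lipschitz. Squaring and averaging over $S$, we conclude that $Q_i(j)=1+o(1)$, uniformly for $i\in I$ and $j\le2r/M$.

The number $J$ of vertices shared by two independent uniformly random transversals has distribution $\Bin(r,1/M)$, so $\Prob(J>2r/M)\le2e^{-r/(16M)}$ by Proposition~\ref{prop:bernstein}. The neighbourhoods of $w_1,\dots,w_k$ in $V_3$ are independent, and therefore
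\[\frac{\E[Z^2]}{(\E Z)^2}=\E\Big[\prod_{i\in I}Q_i(J)\Big]\le(1+o(1))^k+2n^ke^{-r/(16M)}=e^{o(k)};\]
here, we have used that $k\log n=o(r/M)$. The Cauchy--Schwarz inequality now gives $\Prob(Z>0)\ge e^{-o(k)}$.

Finally, let $T$ be the maximum, over all transversals $X$, of the number of $i\in I$ with $d(X)_i=b_i$. Changing the neighbourhood of a single $w_i$ in $V_3$ changes $T$ by at most $1$, so by Proposition~\ref{prop:mcdiarmid},
\begin{equation}\label{eq:T}
\Prob\left(|T-\E T|\ge\frac k{2A}\right)\le2\exp\left(-\frac k{2A^2}\right).
\end{equation}
For large $n$, the right-hand side is smaller than $\Prob(Z>0)=\Prob(T=|I|)$. This forces $\E T>|I|-k/(2A)$, and a second application of~\eqref{eq:T} shows that $T\ge|I|-k/A$ with probability $1-o(1)$.
\end{proof}

Whenever $d(U_3)_i=b_i$, the vertex $w_i$ has degree $\tau_i+t+u$ in the subgraph induced by $W\cup U_1\cup U_2\cup U_3$, and these numbers are distinct. Hence $f(G(n,p))\ge(1-2/A)k$ with probability at least $1-1/A-o(1)$. Since $A$ was arbitrary, this proves the lemma.
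\end{proof}

It remains to compute $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Fix $x>0$, and choose $k\sim x(6p(1-p)n^2/\pi)^{1/3}$ so that $p$ and $k$ are admissible. As $p\sqrt n\to\infty$, we have $kp\to\infty$. For a non-zero $\psi\in\Psi_L$, the variable $\ip{y^\psi}\xi$ is a fixed linear combination of $L$ independent variables with distribution $\Bin(k/L,p)$. It has mean zero and variance $kp(1-p)\|\psi\|_2^2$. After normalisation, it converges to a standard normal variable, and the first absolute moments converge as well because the second moments are bounded. Thus
\[N(y^\psi)=(1+o(1))\sqrt{2kp(1-p)/\pi}\,\|\psi\|_2,\]
and it follows from~\eqref{eq:moment} that
\[\lim_{n\to\infty}\rho(y^\psi)=x^{3/2}\cdot\frac{\sqrt{12}\,\mu(\psi)}{\|\psi\|_2}.\]
Since $\int_0^1(t-1/2)^2\,dt=1/12$, the Cauchy--Schwarz inequality shows that the last fraction is at most $1$. It comes arbitrarily close to $1$ when $\psi$ is a step approximation to $t-1/2$. So Lemma~\ref{lem:upper} applies for every $x>1$ and Lemma~\ref{lem:lower} applies for every $x<1$, which proves the theorem.
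\end{proof}

\section{Sparse random graphs}\label{sec:sparse}
We now turn to Theorem~\ref{thm:sparse}. Let us first see what changes when $p$ has order $n^{-1/2}$. In this range $k$ has order $n^{1/2}$, so a typical vertex has only boundedly many neighbours in $W$, and the normal approximation fails. If we place $w_i$ at the point $i/k$, then these neighbours form, approximately, a Poisson process of intensity $\lambda=kp$ on the unit interval.

To obtain nearly $np$ distinct degrees, we must keep almost all the neighbours of the vertices near $1$, and discard almost all the neighbours of the vertices near $0$. These demands conflict at common neighbours. It turns out that when $\lambda\le1$, the conflicts can be resolved by letting the neighbour furthest from $1/2$ decide, and that when $\lambda>1$, they cannot be resolved at all.

Let $\Pi_\lambda$ be a Poisson process of intensity $\lambda$ on $[0,1)$, and write $S_\lambda(\psi)=\sum_{t\in\Pi_\lambda}\psi(t)$. We define
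\begin{equation}\label{eq:s}
s(\lambda)=\inf\left\{\frac{\E|S_\lambda(\psi)|}{2\lambda\mu(\psi)}:\psi\in\Psi,\ \mu(\psi)>0\right\},
\end{equation}
and we let $\kappa(c)$ be the positive solution of
\begin{equation}\label{eq:kappa}
\kappa=c\cdot s(c\kappa).
\end{equation}
We show below that there is exactly one such solution.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We start with the properties of $s$.

\begin{claim}\label{claim:s}
The function $s$ is positive, continuous and non-increasing. We have $s(\lambda)=1$ for $\lambda\le1$ and $s(\lambda)<1$ for $\lambda>1$, and $1-s(\lambda)=\Theta((\lambda-1)^2)$ as $\lambda\downarrow1$.
\end{claim}
\begin{proof}
For $\lambda'<\lambda$, obtain $\Pi_{\lambda'}$ by retaining each point of $\Pi_\lambda$ with probability $\lambda'/\lambda$. For $\psi\in\Psi$, we have $\E[S_{\lambda'}(\psi)\mid\Pi_\lambda]=(\lambda'/\lambda)S_\lambda(\psi)$ and $\E[S_\lambda(\psi)\mid\Pi_{\lambda'}]=S_{\lambda'}(\psi)$. Jensen's inequality therefore gives
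\[s(\lambda)\le s(\lambda')\le(\lambda/\lambda')s(\lambda),\]
so $s$ is continuous and non-increasing.

Next, we bound $s$ from below. Let
\[g(t)=(2t-1)e^{\lambda(1-|2t-1|)}.\]
For a non-empty finite set $P\subset[0,1)$, let $H(P)$ be the value of $g$ at the point of $P$ furthest from $1/2$, and let $H(\varnothing)=0$; ties have probability zero and may be ignored. Fix $t$. With probability $e^{-\lambda(1-|2t-1|)}$, no point of $\Pi_\lambda$ is further from $1/2$ than $t$ is, and then $H(\Pi_\lambda\cup\{t\})=g(t)$. On the complementary event, $H(\Pi_\lambda\cup\{t\})=H(\Pi_\lambda)$, and this has conditional mean zero by reflection in $1/2$. Hence $\E[H(\Pi_\lambda\cup\{t\})]=2t-1$. The Mecke equation~\cite[Theorem~4.1]{LastPenrose} now gives
\[\E[H(\Pi_\lambda)S_\lambda(\psi)]=\lambda\int_0^1\psi(t)\,\E[H(\Pi_\lambda\cup\{t\})]\,dt=2\lambda\mu(\psi).\]
The left-hand side is at most $\|g\|_\infty\E|S_\lambda(\psi)|$, so $s(\lambda)\ge1/\|g\|_\infty$. Maximising $ue^{\lambda(1-u)}$ over $0\le u\le1$, we find that
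\begin{equation}\label{eq:slower}
s(\lambda)\ge1\quad\text{if }\lambda\le1,\qquad\text{and}\qquad s(\lambda)\ge\lambda e^{1-\lambda}\quad\text{if }\lambda>1.
\end{equation}

For an upper bound, take $L\ge2$, and let $\psi$ be $-1$ on $[0,1/L)$, $1$ on $[1-1/L,1)$ and $0$ elsewhere. Put $\theta=2\lambda/L$. Then $2\lambda\mu(\psi)=\theta(1-1/L)$, and $S_\lambda(\psi)$ is a sum of independent uniform signs, the number of which is Poisson with mean $\theta$. So
\[\E|S_\lambda(\psi)|=e^{-\theta}(\theta+\theta^2/2)+O(\theta^3)=\theta-\theta^2/2+O(\theta^3),\]
and consequently
\begin{equation}\label{eq:supper}
s(\lambda)\le1-\frac{\lambda-1}L+O\left(\frac1{L^2}\right),
\end{equation}
uniformly for bounded $\lambda$. Taking $L$ large, we see that $s(\lambda)\le1$ for all $\lambda$, and that $s(\lambda)<1$ for $\lambda>1$. Finally, let $\lambda\downarrow1$. Then $1-s(\lambda)=O((\lambda-1)^2)$ by~\eqref{eq:slower}, and the matching lower bound follows from~\eqref{eq:supper} with $L=\lceil B/(\lambda-1)\rceil$ for a large constant $B$.
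\end{proof}

By Claim~\ref{claim:s}, the function $x\mapsto x/(c\cdot s(cx))$ is continuous and increases strictly from $0$ to $\infty$, so~\eqref{eq:kappa} has a unique positive solution. If $c\le1$, then this solution is $c$. If $c>1$, then $\lambda=c\kappa(c)$ satisfies $\lambda/s(\lambda)=c^2$, so $1<\lambda\le c^2$ and
\[c-\kappa(c)=c(1-s(\lambda))>0.\]
As $c\downarrow1$, the relation $\lambda/s(\lambda)=c^2$ gives $\lambda-1\sim c^2-1$, and hence $c-\kappa(c)=\Theta((c-1)^2)$.

Now suppose that $p\sqrt n\to c\in(0,\infty)$. Fix $x>0$, choose $k\sim x\sqrt n$ so that $p$ and $k$ are admissible, and let $\lambda=cx$. For each $L$, the distribution $\Bin(k/L,p)$ converges to the Poisson distribution with mean $\lambda/L$, with bounded second moments. It follows that $N(y^\psi)\to\E|S_\lambda(\psi)|$ for every $\psi\in\Psi$, so
\[\sup_{\psi\in\Psi}\lim_{n\to\infty}\rho(y^\psi)=\sup_{\psi\in\Psi}\frac{2x^2\mu(\psi)}{\E|S_\lambda(\psi)|}=\frac{x}{c\cdot s(cx)}.\]
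Thus Lemma~\ref{lem:upper} applies when $x>\kappa(c)$, and Lemma~\ref{lem:lower} applies when $x<\kappa(c)$. This proves part~\eqref{part:critical}.

In part~\eqref{part:sub}, only the lower bound needs proof. Write $\Delta=\Delta(G)$. By passing to subsequences, we may assume that $p\sqrt n\to c\in[0,1]$, and that either $np/\log n\to\infty$ or $np=O(\log n)$. In the former case, $\Delta=(1+o(1))np$ with high probability by Proposition~\ref{prop:bernstein}. In particular, if $c>0$, then we are done by part~\eqref{part:critical}. The next two claims deal with the other cases.

\begin{claim}
If $p\sqrt n\to0$ and $np/\log n\to\infty$, then $f(G)\ge(1-o(1))np$ with high probability.
\end{claim}
\begin{proof}
Fix $0<\eps<1/3$, let $k=\lfloor(1-3\eps)np\rfloor$ and $t=\lceil\eps np\rceil$, and fix a set $W=\{w_1,\dots,w_k\}$ of vertices. Call a vertex outside $W$ \emph{private to $w_i$} if $w_i$ is its only neighbour in $W$. As $kp\to0$, the number of such vertices is binomial with mean $(1-o(1))np$, while $d(W)_i$ has mean $o(1)$. By Proposition~\ref{prop:bernstein}, with high probability every $w_i$ has at least $t+k$ private vertices and satisfies $d(W)_i\le t$. For each $i$, add to $W$ exactly $t+i-d(W)_i$ vertices private to $w_i$. In the resulting induced subgraph, $w_i$ has degree $t+i$, so $f(G)\ge k$.
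\end{proof}

\begin{claim}
If $np=O(\log n)$, then $f(G)\ge(1-o(1))\Delta$ with high probability.
\end{claim}
\begin{proof}
Fix $0<\eps<1/2$. Let $q(j)=\Prob(\Bin(n-1,p)\ge j)$, and let $D$ be the largest integer with $q(D)\ge n^{\eps-1}$. By Proposition~\ref{prop:bernstein}, we have $D\le\log^2n$ for large $n$. The tail of a binomial distribution is log-concave and $q(0)=1$, so for every integer $j\ge(1+2\eps)(D+1)$,
\[q(j)\le q(D+1)^{j/(D+1)}\le n^{-(1-\eps)(1+2\eps)}=o(1/n).\]
Hence $\Delta<(1+2\eps)(D+1)$ with high probability. It is therefore enough to show that $f(G)\ge D+1$ with high probability, and we may assume that $D\ge1$.

Let $X$ be the number of vertices of degree at least $D$. Then $\E X=nq(D)\ge n^\eps$, and also $n^2p\ge nq(1)\ge n^\eps$. The degrees of two vertices are independent once we know whether these vertices are adjacent. So the events that they are counted by $X$ have covariance
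\[p(1-p)\Prob(\Bin(n-2,p)=D-1)^2\le\frac{D^2q(D)^2}{p(n-1)^2}=o(q(D)^2).\]
Thus $\Var X=o((\E X)^2)$, and with high probability $X\ge n^\eps/2>(\Delta^2+1)(D+1)$.

We finish with an argument of Narayanan and Tomon~\cite[Proposition~2.2]{NT}. At most $\Delta^2+1$ vertices lie within distance two of a given vertex, so we can greedily find vertices $v_0,\dots,v_D$ of degree at least $D$ at pairwise distance at least three. Take each $v_i$ together with $i$ of its neighbours. In the subgraph induced by all these vertices, $v_i$ has degree $i$.
\end{proof}

This proves part~\eqref{part:sub}, and with it the theorem.
\end{proof}

\section{Conclusion}\label{sec:conc}
We end with two problems that our methods do not resolve. The first concerns the error term in Theorem~\ref{thm:dense}. Our lower bound uses an arbitrary set $W$, and Lemma~\ref{lem:upper} shows that choosing $W$ carefully gains nothing to first order. However, using vertices of unusually large and unusually small degree should help at the next order.

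\begin{conjecture}
With high probability,
\[f(G(n,1/2))=\left(\frac{3n^2}{2\pi}\right)^{1/3}+\Theta\big(\sqrt{n\log n}\big).\]
\end{conjecture}

Second, the proof of Claim~\ref{claim:exact} depends on the independence of the neighbourhoods of the vertices in $W$. It would be interesting to replace this with a pseudorandomness assumption, and the following seems to be a good test case.

\begin{conjecture}
If $G$ is the Paley graph on $n$ vertices, where $n\equiv1\pmod4$ is prime, then
\[f(G)\ge(1-o(1))\left(\frac{3n^2}{2\pi}\right)^{1/3}.\]
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AN}
D.~J. Altschuler and J.~Niles-Weed, \emph{The discrepancy of random rectangular matrices}, arXiv:2101.04036.

\bibitem{Bollobas}
B.~Bollob\'as, \emph{Random graphs}, 2nd ed., Cambridge University Press, Cambridge, 2001.

\bibitem{BS}
B.~Bukh and B.~Sudakov, \emph{Induced subgraphs of Ramsey graphs with many distinct degrees}, J. Combin. Theory Ser. B \textbf{97} (2007), 612--619.

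\bibitem{CMSS}
D.~Conlon, R.~Morris, W.~Samotij, and D.~Saxton, \emph{The number of distinct degrees in an induced subgraph of a random graph}, unpublished; reported in~\cite{JKLY}.

\bibitem{Erdos}
P.~Erd\H{o}s, \emph{Some of my favourite problems in various branches of combinatorics}, Matematiche (Catania) \textbf{47} (1992), 231--240.

\bibitem{Frieze}
A.~M. Frieze, \emph{On the independence number of random graphs}, Discrete Math. \textbf{81} (1990), 171--175.

\bibitem{JKLY}
M.~Jenssen, P.~Keevash, E.~Long, and L.~Yepremyan, \emph{Distinct degrees in induced subgraphs}, Proc. Amer. Math. Soc. \textbf{148} (2020), 3835--3846.

\bibitem{LastPenrose}
G.~Last and M.~Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, Cambridge, 2018.

\bibitem{LP1}
E.~Long and L.~Ploscaru, \emph{Distinct degrees and homogeneous sets}, J. Combin. Theory Ser. B \textbf{159} (2023), 61--100.

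\bibitem{LP2}
E.~Long and L.~Ploscaru, \emph{Distinct degrees and homogeneous sets II}, arXiv:2409.14134.

\bibitem{McDiarmid}
C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in combinatorics, 1989, London Math. Soc. Lecture Note Ser., vol. 141, Cambridge University Press, Cambridge, 1989, pp.~148--188.

\bibitem{NT}
B.~Narayanan and I.~Tomon, \emph{Induced subgraphs with many distinct degrees}, Combin. Probab. Comput. \textbf{27} (2018), 110--123.

\bibitem{Szarek}
S.~J. Szarek, \emph{On the best constants in the Khinchin inequality}, Studia Math. \textbf{58} (1976), 197--208.

\end{thebibliography}

\end{document}
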